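\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Coms}{\mathbb{C}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\rt}{\varsigma}
\newcommand{\cf}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
  \large
  \textbf{A short proof of the law of two-sided exit by a\\
    spectrally positive strictly stable process}
  \\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
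  Chi (2018) expressed the law of first exit from an interval by a
  spectrally positive strictly stable process of index in $(1,2)$
  through series over the roots of a Mittag-Leffler function.  This
  paper gives a short proof of his results on i) the time of exit at
  the lower end, and ii) the time, undershoot, and jump of exit at the
  upper end.  Time is delayed by a small positive stable random
  variable, after which the Laplace transforms involved can be
  inverted on semicircles with only crude bounds.  For ii), this
  yields the transition density of the killed process on the whole
  interval at once.  Its analyticity in space, which the original
  proof had to establish beforehand, becomes a consequence.
\end{abstract}

\section{Introduction}
For a L\'evy process with jumps in one direction, the Laplace
transforms associated with first exit from an interval can be written
in terms of scale functions \cite{bertoin:book, bertoin:97,
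  kyprianou}.  In the stable case, these are given by a Mittag-Leffler
function \cite{bertoin:96}.  Finding the law of the exit is then a
problem of Laplace inversion.

Throughout, $\alpha\in(1,2)$ is fixed and $X$ is the L\'evy process,
with right-continuous paths, that satisfies
\begin{align*}
  \mean[e^{-qX_t}] = e^{tq^\alpha}, \quad t\ge0,\ q\ge0.
\end{align*}
Let $b,c>0$.  Chi \cite{chi:exit} solved the inversion problem for
exit from $[-b,c]$.  His results for the lower and the upper end are
restated below as Proposition \ref{p:lower} and Theorem
\ref{t:upper}.  The theorem is the main result, and its difficult part
is a series for the density at $x\in(-b,c)$ of the process killed on
exit.  In \cite{chi:exit}, the series is obtained for $x<0$ by
integrating along specially shaped contours.  It is then carried over
to $x\ge0$ by a separate proof that the density is analytic in $x$.
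That proof combines a renewal identity, a formula from \cite{michna}
for the process killed on leaving a half-line, Zolotarev's integral
for stable densities, and complex estimates from \cite{chi:triple}.

The proof given here treats all $x$ together and uses none of those
four ingredients, nor any theorem on the location of the roots of
Mittag-Leffler functions.  To recover a function $g$ from its Laplace
transform, we compute $\mean[g(t+\epsilon S)]$, where $S$ is positive
stable with index $\gamma\in(1/\alpha,1)$, and let
$\epsilon\downarrow0$.  The delay multiplies the transform by
$\exp\{-(-\epsilon z)^\gamma\}$, which overwhelms any growth of order
$1/\alpha$ throughout the left half-plane.  Section \ref{s:lower}
turns this into an inversion formula and applies it to the lower end.
Section \ref{s:upper} deduces the theorem from the same formula.

Convergence factors of this form go back to Lidskii's method of
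summing root vector expansions of non-self-adjoint operators
\cite{lidskii}; see \cite{kukushkin} for recent work.  Inversion by
residues of characteristic functions that are quotients of entire
functions is studied in \cite{ferreiro}.  Some steps below are taken
or adapted from \cite{chi:exit}, and these are pointed out where they
occur.  The remaining paragraphs of this section list the standard
facts that will be used.

\paragraph{Integral transforms.}
For $g\in L^1[0,\infty)$, write $\widetilde g(z)=\int_0^\infty
e^{-tz}g(t)\,\dd t$.  This function is bounded and continuous for
$\re z\ge0$ and analytic for $\re z>0$.  The residue of a meromorphic
function $F$ at $z_0$ is written $\res(F(z),z_0)$.  Complex powers
take their principal values.

\paragraph{A Mittag-Leffler function.}
Let
\begin{align*}
  E(z)=E_{\alpha,\alpha}(z)
  =\sum_{n=0}^\infty\frac{z^n}{\Gamma(\alpha n+\alpha)},
  \qquad \Zs=\{z\in\Coms: E(z)=0\}.
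\end{align*}
The classical asymptotic expansion of this entire function
(\cite{popov}, Theorems 1.2.1, 1.4.2, and 1.5.1) states that, as
$|z|\to\infty$, uniformly in $\arg z\in(-\pi,\pi]$,
\begin{align}\label{e:asym}
  \alpha z^2E(z)=h(z)-A+O(|z|^{-1}),
  \qquad h(z)=z^{1+1/\alpha}\exp(z^{1/\alpha}),
\end{align}
where $A=\alpha/\Gamma(-\alpha)>0$.  In particular, for some constant
$C$,
\begin{align}\label{e:growth}
  |E(z)|\le C\exp(|z|^{1/\alpha}), \quad z\in\Coms.
\end{align}
Thus $E$ has order less than 1.  As $E(0)\ne0$, Jensen's formula gives
$\sum_{\rt\in\Zs}|\rt|^{-1}<\infty$ (\cite{stein}, Chapter 5, Theorem
2.1).

\paragraph{Exit times and scale functions.}
Put $T_c=\inf\{t>0:X_t>c\}$, $\tau_{-b}=\inf\{t>0:X_t=-b\}$, and
$\zeta=\inf\{t>0:X_t\notin(-b,c)\}$.  The jumps
$\Delta_t=X_t-X_{t-}$ have L\'evy measure
$\Pi(\dd u)=\cf{u>0}u^{-\alpha-1}\,\dd u/\Gamma(-\alpha)$.  The point
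0 is regular for both half-lines and $X$ does not creep upward
(\cite{bertoin:book}, Chapters VI--VIII).  Hence, almost surely,
$\zeta=\min(\tau_{-b},T_c)$, this is also the time of first exit from
$[-b,c]$, and $X_{T_c}>c$.

The scale functions of $-X$ are $W^{(q)}(x)=x_+^{\alpha-1}E(x_+^\alpha
q)$, where $x_+=\max(x,0)$ \cite{bertoin:96}.  We use the same
notation for complex $q$.  For $q\ge0$ and bounded Borel $f$
(\cite{kyprianou}, Theorems 8.1 and 8.7),
\begin{gather}\label{e:LT-lower}
  \mean[e^{-q\tau_{-b}}\cf{\tau_{-b}<T_c}]
  =\frac{W^{(q)}(c)}{W^{(q)}(b+c)},
  \\\label{e:resolvent}
  \mean\int_0^\zeta e^{-qt}f(X_t)\,\dd t
  =\int_{-b}^c f(x)\left[
    \frac{W^{(q)}(c)W^{(q)}(b+x)}{W^{(q)}(b+c)}-W^{(q)}(x)
  \right]\dd x.
\end{gather}
These two identities are also the starting point of \cite{chi:exit}.
Taking $q=0$ and $f=1$ in the second shows that $\mean[\zeta]<\infty$.

\section{Law of the exit time at the lower end}\label{s:lower}
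For $s\in(0,1)$, let $H_s(z)=E(sz)/E(z)$.

\begin{prop}[\cite{chi:exit}, Proposition 1]\label{p:lower}
  Let $s=c^\alpha/(b+c)^\alpha$.  Then
  \begin{align*}
    \pr\{\tau_{-b}\in\dd t,\ \tau_{-b}<T_c\}
    =\frac{c^{\alpha-1}}{(b+c)^{2\alpha-1}}\,
    \psi_s\!\left(\frac{t}{(b+c)^\alpha}\right)\dd t,
  \end{align*}
  where $\psi_s\in C^\infty(\Reals)$ is a probability density that
  vanishes on $(-\infty,0]$ and is given for $t>0$ by the absolutely
  convergent series
  \begin{align}\label{e:psi}
    \psi_s(t)=\sum_{\rt\in\Zs}\res(H_s(z)e^{tz},\rt).
  \end{align}
  Every derivative of $\psi_s$ tends to $0$ as $t\downarrow0$ and as
  $t\to\infty$.
\end{prop}

The series \eqref{e:psi} is an instance of the following formula,
which is the only result of this section needed for the upper end.

\subsection{An inversion formula}
For $K>0$, let $\Fs_K$ be the set of meromorphic functions $F=N/E$
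such that $N$ is entire and
\begin{align*}
  |N(z)|\le K\exp(K|z|^{1/\alpha}), \quad z\in\Coms.
\end{align*}

\begin{lemma}\label{l:inversion}
  Let $K>0$ and $t>0$.
  \begin{enumerate}
  \item[\rm a)]
    $\sum_{\rt\in\Zs}\sup_{F\in\Fs_K}|\res(F(z)e^{tz},\rt)|<\infty$.
  \item[\rm b)] Let $g$ be bounded, integrable, and right-continuous
    on $[0,\infty)$.  If $\widetilde g$ agrees on $(0,\infty)$ with
    some $F\in\Fs_K$, then
    \begin{align*}
      g(t)=\sum_{\rt\in\Zs}\res(F(z)e^{tz},\rt).
    \end{align*}
  \end{enumerate}
\end{lemma}

\begin{remark}
  The constant $K$ is arbitrary, so the growth of $N$ never has to be
  compared with that of $E$.  Nor is $\widetilde g$ required to be
  integrable along the imaginary axis.
\end{remark}

\begin{proof}[Proof of Proposition \ref{p:lower}]
  By \eqref{e:LT-lower}, the event $\{\tau_{-b}<T_c\}$ has probability
  $[c/(b+c)]^{\alpha-1}$, and given this event,
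  $\tau_{-b}/(b+c)^\alpha$ has Laplace transform $H_s$.  Smoothness
  follows as in \cite{chi:exit}.  By \eqref{e:asym}, the
  characteristic function $H_s(-\iu\theta)$ is
  $O(\exp\{-\lambda|\theta|^{1/\alpha}\})$ with
  $\lambda=(1-s^{1/\alpha})\cos(\pi/(2\alpha))>0$.  So the conditional
  law has a density $\psi_s\in C^\infty(\Reals)$ that tends to 0 at
  infinity together with all its derivatives.  Since $\psi_s=0$ on
  $(-\infty,0)$, all these functions vanish at 0.  By
  \eqref{e:growth}, $H_s\in\Fs_K$ for some $K$, and Lemma
  \ref{l:inversion} with $g=\psi_s$ gives \eqref{e:psi}.
\end{proof}

\subsection{Contour integration with a random delay}
The proof of Lemma \ref{l:inversion} uses two rough consequences of
\eqref{e:asym}, which are verified afterwards.

\begin{lemma}\label{l:bounds}
  Let $R_n=(2\pi n)^\alpha$.
  \begin{enumerate}
  \item[\rm a)] For all large integers $n$, $|E(z)|\ge|z|^{-3}$ on the
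    circle $|z|=R_n$.
  \item[\rm b)] There is $\delta>0$ such that all but finitely many
    $\rt\in\Zs$ satisfy
    \begin{align}\label{e:roots}
      \re\rt\le-\delta|\rt|
      \quad\text{and}\quad |E'(\rt)|\ge|\rt|^{-3}.
    \end{align}
  \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:inversion}]
  a) The residues are estimated as in \cite{chi:exit}.  A root that
  satisfies \eqref{e:roots} is simple, so for $F=N/E\in\Fs_K$,
  \begin{align*}
    |\res(F(z)e^{tz},\rt)|
    =\left|\frac{N(\rt)e^{t\rt}}{E'(\rt)}\right|
    \le K|\rt|^3\exp(K|\rt|^{1/\alpha}-\delta t|\rt|)
    =O(|\rt|^{-1}),
  \end{align*}
  which is summable over $\Zs$.  At each of the finitely many other
  roots, the residue is an integral over a fixed small circle, and so
  is bounded uniformly in $F\in\Fs_K$.

  b) By the identity theorem, $F=\widetilde g$ for $\re z>0$.  Since
  $\widetilde g$ is bounded, $F$ has no pole with $\re z\ge0$, and by
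  continuity $F=\widetilde g$ on the imaginary axis as well.

  Fix $\gamma\in(1/\alpha,1)$ and let $S$ be a positive stable random
  variable of index $\gamma$, normalized so that
  \begin{align*}
    \varphi(z):=\mean[e^{zS}]=\exp\{-(-z)^\gamma\}, \quad \re z\le0.
  \end{align*}
  With $\eta=\cos(\gamma\pi/2)>0$, we have
  \begin{align}\label{e:damp}
    |\varphi(z)|\le\exp(-\eta|z|^\gamma), \quad \re z\le0.
  \end{align}
  For $\epsilon>0$, the characteristic function of $t+\epsilon S$ is
  therefore integrable, and the density of $t+\epsilon S$ at $y$ is
  $(2\pi)^{-1}\int e^{\iu(t-y)\theta}\varphi(\iu\epsilon\theta)\,
  \dd\theta$.  Integrating $g(y)$ against this density and using
  Fubini's theorem,
  \begin{align*}
    \mean[g(t+\epsilon S)]
    =\frac1{2\pi\iu}\int_{-\iu\infty}^{\iu\infty}
    F(z)e^{tz}\varphi(\epsilon z)\,\dd z.
  \end{align*}
  Close the segment from $-\iu R_n$ to $\iu R_n$ by the left half of
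  the circle $|z|=R_n$.  For large $n$, the integrand is meromorphic
  inside this contour and continuous up to it, so the residue theorem
  applies.  By Lemma \ref{l:bounds} a), \eqref{e:damp}, and
  $|e^{tz}|\le1$, the integral over the semicircle has modulus at most
  \begin{align*}
    \pi KR_n^4\exp(KR_n^{1/\alpha}-\eta\epsilon^\gamma R_n^\gamma).
  \end{align*}
  This tends to 0 as $n\to\infty$, because $\gamma>1/\alpha$.  Hence
  \begin{align}\label{e:delayed}
    \mean[g(t+\epsilon S)]
    =\sum_{\rt\in\Zs,\ \re\rt<0}
    \res(F(z)e^{tz}\varphi(\epsilon z),\rt).
  \end{align}
  Here the series converges absolutely.  Indeed, at a simple root the
  factor $\varphi(\epsilon z)$ multiplies the residue by
  $\varphi(\epsilon\rt)$, which has modulus at most 1.  So, apart from
  a fixed finite set of terms, the series is dominated for every
  $\epsilon$ by the one in a).

  Let $\epsilon\downarrow0$.  The left side of \eqref{e:delayed} tends
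  to $g(t)$, since $S>0$ and $g$ is bounded and right-continuous.
  Each term on the right tends to $\res(F(z)e^{tz},\rt)$, since
  $\varphi(\epsilon z)\to1$ uniformly on a small circle around $\rt$.
  Dominated convergence now gives the formula, as $F$ has no poles
  with $\re z\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:bounds}]
  We compare first moduli and then arguments, adapting the proof of
  Lemma 2 in \cite{chi:exit}.  As $E(\bar z)=\overline{E(z)}$, it is
  enough to consider $\im z\ge0$.  Let $z\to\infty$ along any sequence
  with $\im z\ge0$ and $|E(z)|<|z|^{-3}$, and put $w=z^{1/\alpha}$.
  By \eqref{e:asym},
  \begin{align*}
    h(z)=w^{\alpha+1}e^w\to A>0.
  \end{align*}
  Taking moduli gives $\re w=O(\log|w|)$.  Therefore $\arg w\to\pi/2$
  and $0\le|w|-\im w\le(\re w)^2/|w|\to0$.  Taking arguments then
  gives $e^{\iu|w|}\to e^{-\iu(\alpha+1)\pi/2}\ne1$.  So eventually
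  $|w|$ is not a multiple of $2\pi$, which proves a).

  The above applies in particular to roots $\rt\to\infty$ with
  $\im\rt\ge0$.  Thus $h(\rt)\to A$ and
  $\arg\rt\to\alpha\pi/2\in(\pi/2,\pi)$, which gives the first bound
  in \eqref{e:roots}.  Moreover, the unit disk centered at a large
  root avoids $(-\infty,0]$, so the remainder in \eqref{e:asym} is
  analytic on it.  By Cauchy's estimate, the derivative of the
  remainder at $\rt$ is $O(|\rt|^{-1})$.  Differentiating
  \eqref{e:asym} at $\rt$ and multiplying by $\alpha\rt$,
  \begin{align*}
    \alpha^2\rt^3E'(\rt)=\alpha\rt h'(\rt)+O(1)
    =(\rt^{1/\alpha}+\alpha+1)h(\rt)+O(1).
  \end{align*}
  The right side tends to infinity in modulus, which gives the second
  bound.
\end{proof}

\section{Law of the exit at the upper end}\label{s:upper}
Since $X_t$ has a density, so does the process killed at time $\zeta$.
For $t>0$ and $x\in(-b,c)$, write
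\begin{align*}
  l_{x,-b,c}(t)=\frac{\pr\{X_t\in\dd x,\ t<\zeta\}}{\dd x},
  \qquad
  B(x)=\frac{c^{\alpha-1}(b+x)^{\alpha-1}}{(b+c)^{\alpha-1}}
  -x_+^{\alpha-1}.
\end{align*}
Note that $B(x)>0$, because $c(b+x)/(b+c)>x_+$.

\begin{theorem}[\cite{chi:exit}, Theorem 4]\label{t:upper}
  Let $b,c>0$.
  \begin{enumerate}
  \item[\rm a)] The position before exit at the upper end satisfies
    \begin{align*}
      \pr\{T_c<\tau_{-b},\ X_{T_c-}\in\dd x\}
      =\cf{-b<x<c}\,\frac{|\sin(\alpha\pi)|}{\pi}\,
      \frac{B(x)}{(c-x)^\alpha}\,\dd x.
    \end{align*}
  \item[\rm b)] Given $T_c<\tau_{-b}$ and $X_{T_c-}=x\in(-b,c)$, the
    jump $\Delta_{T_c}$ and the time $T_c$ are independent, with
    respective densities
    \begin{align*}
      \pi_x(u)=\frac{\alpha(c-x)^\alpha}{u^{\alpha+1}}\cf{u>c-x},
      \qquad
      p_x(t)=\frac{\Gamma(\alpha)}{B(x)}\,l_{x,-b,c}(t).
    \end{align*}
  \item[\rm c)] For every $t>0$, the density $x\mapsto l_{x,-b,c}(t)$
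    has a continuous version on $(-b,c)$, equal to
    \begin{align}\label{e:series}
      \frac{c^{\alpha-1}(b+x)^{\alpha-1}}{(b+c)^{\alpha-1}}
      \sum_{\rt\in\Zs}\res\left(
        \frac{E(c^\alpha z)E((b+x)^\alpha z)}{E((b+c)^\alpha z)}
        e^{tz},\ \frac{\rt}{(b+c)^\alpha}\right).
    \end{align}
    The series converges absolutely for all $x$ in
    $\Omega=\Coms\setminus(-\infty,-b]$, and \eqref{e:series} extends
    this version analytically to $\Omega$.
  \end{enumerate}
\end{theorem}

Parts a) and b) come from the compensation formula, as they do in
\cite{chi:exit}.  The obstacle in c) is that for $x>0$, both terms in
the brackets of \eqref{e:resolvent} grow faster than any power of
$|q|$ along the imaginary axis.  Lemma \ref{l:inversion} applies to
their difference with no estimate of the cancellation between them.
The term $W^{(q)}(x)$ is entire in $q$, and this is why it leaves no
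trace in \eqref{e:series}.

\subsection{Factorization of the joint law}
\begin{proof}[Proof of Theorem \ref{t:upper} a) and b)]
  Take a version of $l_{x,-b,c}(t)$ that is measurable in $(t,x)$,
  such as the one constructed in the next subsection.  Almost surely,
  a time $t>0$ satisfies $t\le\zeta$ and $X_{t-}+\Delta_t>c$ if and
  only if $t=T_c<\tau_{-b}$, and then $\Delta_t>0$.  The process
  $\cf{t\le\zeta}$ is predictable.  So for Borel $\phi\ge0$, the
  compensation formula (\cite{kyprianou}, Theorem 4.4) gives
  \begin{align*}
    &\mean[\phi(T_c,X_{T_c-},\Delta_{T_c})\cf{T_c<\tau_{-b}}]
    \\
    &\qquad=\mean\sum_{t:\,\Delta_t>0}
    \phi(t,X_{t-},\Delta_t)\cf{t\le\zeta,\ \Delta_t>c-X_{t-}}
    \\
    &\qquad=\mean\int_0^\zeta\dd t\int_{c-X_t}^\infty
    \phi(t,X_t,u)\,\Pi(\dd u),
  \end{align*}
  where we used $X_{t-}=X_t$ for all but countably many $t$.  Thus, on
  $\{T_c<\tau_{-b}\}$, the triple $(T_c,X_{T_c-},\Delta_{T_c})$ has
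  density
  \begin{align*}
    l_{x,-b,c}(t)\,\frac{\cf{u>c-x}}{\Gamma(-\alpha)u^{\alpha+1}}
    =\frac{|\sin(\alpha\pi)|}{\pi}\frac{B(x)}{(c-x)^\alpha}
    \times p_x(t)\times\pi_x(u)
  \end{align*}
  for $t>0$ and $-b<x<c$, and 0 elsewhere.  The equality uses
  $\Gamma(1+\alpha)\Gamma(-\alpha)=\pi/|\sin(\alpha\pi)|$.  By
  \eqref{e:resolvent} with $q=0$,
  \begin{align}\label{e:mass}
    \int_0^\infty l_{x,-b,c}(t)\,\dd t=\frac{B(x)}{\Gamma(\alpha)}
  \end{align}
  for almost every $x\in(-b,c)$.  For such $x$, both $p_x$ and $\pi_x$
  integrate to 1, and a) and b) can be read off from the product.
\end{proof}

\subsection{Series for the killed density}
\begin{proof}[Proof of Theorem \ref{t:upper} c)]
  For $a>0$, scaling gives
  \begin{align*}
    l_{x,-b,c}(t)=a^{-1}l_{x/a,-b/a,c/a}(t/a^\alpha).
  \end{align*}
  The expression \eqref{e:series} obeys the same rule, as the
  substitution $z'=a^\alpha z$ in the residues shows.  So assume
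  $b+c=1$.  For $x\in\Omega$, put
  \begin{align*}
    G_x(z)=c^{\alpha-1}(b+x)^{\alpha-1}
    \frac{E(c^\alpha z)E((b+x)^\alpha z)}{E(z)},
  \end{align*}
  so that \eqref{e:series} is
  $L_t(x):=\sum_{\rt\in\Zs}\res(G_x(z)e^{tz},\rt)$.  Each term is an
  integral over a small circle around $\rt$, and hence is analytic in
  $x\in\Omega$.  By \eqref{e:growth}, as $x$ ranges over a bounded
  subset of $\Omega$, the functions $G_x$ stay in a single $\Fs_K$.
  By Lemma \ref{l:inversion} a), the series converges absolutely and
  uniformly on every such subset.  Hence $L_t$ is analytic on
  $\Omega$.

  To identify $L_t$, let $f$ be continuous with compact support in
  $(-b,c)$, and put
  \begin{align*}
    g(t)=\mean[f(X_t)\cf{t<\zeta}], \quad t\ge0.
  \end{align*}
  This function is bounded.  It is right-continuous because the paths
  of $X$ are, and it is integrable because $\mean[\zeta]<\infty$.  By
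  \eqref{e:resolvent}, $\widetilde g$ agrees on $(0,\infty)$ with
  \begin{align*}
    F(z)=\int_{-b}^c f(x)G_x(z)\,\dd x
    -\int_{-b}^c f(x)W^{(z)}(x)\,\dd x.
  \end{align*}
  The product $EF$ is entire, and \eqref{e:growth} shows that
  $F\in\Fs_K$ for some $K$.  The second integral is entire in $z$, so
  it contributes no residues.  By Lemma \ref{l:inversion} b), Fubini's
  theorem on each small circle, and the uniform convergence above,
  \begin{align*}
    g(t)=\sum_{\rt\in\Zs}\int_{-b}^c f(x)\res(G_x(z)e^{tz},\rt)\,\dd x
    =\int_{-b}^c f(x)L_t(x)\,\dd x
  \end{align*}
  for every $t>0$.  Since $f$ is arbitrary,
  $\pr\{X_t\in\dd x,\ t<\zeta\}=L_t(x)\,\dd x$ on $(-b,c)$.
\end{proof}

\begin{remark}
  With the continuous version, $p_x$ is a probability density for
  every $x\in(-b,c)$, with no exceptional set.  Indeed, the density of
  $X_t$ is at most $Mt^{-1/\alpha}$ for a constant $M$.  The Markov
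  property at time $t/2$ gives
  \begin{align*}
    0\le l_{x,-b,c}(t)\le M(t/2)^{-1/\alpha}\,\pr\{\zeta>t/2\}
  \end{align*}
  for almost every $x$, and so, by continuity, for every $x$.  The
  bound is integrable in $t$, as $\alpha>1$ and $\mean[\zeta]<\infty$.
  Both sides of \eqref{e:mass} are therefore continuous in $x$, and
  they agree everywhere on $(-b,c)$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{bertoin:book}
  J.~Bertoin.  \emph{L\'evy Processes}.  Cambridge University Press,
  1996.
\bibitem{bertoin:96}
  J.~Bertoin.  On the first exit time of a completely asymmetric
  stable process from a finite interval.  \emph{Bull.\ London Math.\
    Soc.} 28 (1996), 514--520.
\bibitem{bertoin:97}
  J.~Bertoin.  Exponential decay and ergodicity of completely
  asymmetric L\'evy processes in a finite interval.  \emph{Ann.\
    Appl.\ Probab.} 7 (1997), 156--169.
\bibitem{chi:triple}
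  Z.~Chi.  Law of the first passage triple of a spectrally positive
  strictly stable process.  arXiv:1801.06891, 2018.
\bibitem{chi:exit}
  Z.~Chi.  Law of two-sided exit by a spectrally positive strictly
  stable process.  arXiv:1806.07433, June 2018.  Statement numbers and
  comparisons refer to this version.
\bibitem{ferreiro}
  A.~Ferreiro-Castilla and F.~Utzet.  Inversion of analytic
  characteristic functions and infinite convolutions of exponential
  and Laplace densities.  arXiv:1009.1543, 2010.
\bibitem{kukushkin}
  M.~V.~Kukushkin.  Natural lacunae method and Schatten--von Neumann
  classes of the convergence exponent.  arXiv:2112.10396, 2021.
\bibitem{kyprianou}
  A.~E.~Kyprianou.  \emph{Fluctuations of L\'evy Processes with
    Applications}, 2nd ed.  Springer, 2014.
\bibitem{lidskii}
  V.~B.~Lidskii.  Summability of series in terms of the principal
  vectors of non-selfadjoint operators.  \emph{Trudy Moskov.\ Mat.\
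    Obshch.} 11 (1962), 3--35.
\bibitem{michna}
  Z.~Michna, Z.~Palmowski, and M.~Pistorius.  The distribution of the
  supremum for spectrally asymmetric L\'evy processes.
  \emph{Electron.\ Commun.\ Probab.} 20 (2015).
\bibitem{popov}
  A.~Yu.~Popov and A.~M.~Sedletskii.  Distribution of roots of
  Mittag-Leffler functions.  \emph{J.\ Math.\ Sci.} 190 (2013),
  209--409.
\bibitem{stein}
  E.~M.~Stein and R.~Shakarchi.  \emph{Complex Analysis}.  Princeton
  University Press, 2003.
\end{thebibliography}
\end{document}
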